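\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}
\newtheorem{problem}[lem]{Problem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\cc}{\mathfrak c}
\newcommand{\rr}{\mathfrak r}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Ent}{\mathsf S}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator*{\esssup}{ess\,sup}

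\title{\textbf{Classification of Gapped\\ Ergodic Matrix Product States}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ekblad, Moreno-Nadales, Roon and Schenker gave a sufficient condition for an injective ergodic matrix product state (EMPS) to be gapped, and asked for a classification. We give one, with no assumption on the disorder, the injectivity length or the Schmidt spectrum. An injective EMPS is a gapped ground state of an exponentially decaying interaction if and only if its correlations decay exponentially, uniformly in the disorder. The same equivalence holds for every pure state of a spin chain, and the Hamiltonian is an explicit function of the state. Finite-range parent Hamiltonians are gapped exactly under a stronger, interlaced mixing condition. If unbounded ranges are allowed, every injective EMPS has a gapped parent Hamiltonian. When the Schmidt coefficients are bounded below, an unbounded onset length is the only obstruction to a gap.
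\end{abstract}

\tableofcontents

\section{Introduction}

A translation-invariant injective matrix product state has a gapped parent Hamiltonian \cite{FNW}. With disorder this can fail. Roon and Schenker \cite{RS} found a gapless random deformation of the AKLT state, and conjectured that clustering properties of the state distinguish the gapped cases from the gapless ones.

Ekblad, Moreno-Nadales, Roon and Schenker \cite{EMRS} then showed that every injective EMPS is the unique frustration-free ground state of a locally finite-range parent Hamiltonian. They proved a gap when three quantities are bounded: the injectivity length, the inverses of the bond density matrices, and the onset length for the decay of the transfer operators. Their Problem 1.1 asks for a classification of the gapped injective EMPS. They also ask whether the onset length is the only obstruction when the bond density matrices are bounded below.

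We answer both questions. The classification depends on how local the Hamiltonian is required to be, and we treat three classes of Hamiltonians.

\subsection{Main results}

Let $T$ be an invertible ergodic measure-preserving map of a probability space $(\Omega,\Pr)$. An EMPS $\psi$ is specified by random matrices $X^j_x=X^j\circ T^x\in\M_D$, for $1\le j\le n$ and $x\in\Z$, with $\sum_jX_x^{j*}X_x^j=1$. Its transfer operators are
\[
E^{[x]}(b)=\sum_jX_x^{j*}bX_x^j,\qquad E^{[l,r]}=E^{[l]}\circ\cdots\circ E^{[r]}.
\]
An interval $[l,r]$ is \emph{injective} if the products $X_r^{i_r}\cdots X_l^{i_l}$ span $\M_D$. The EMPS is injective if almost surely $[0,r]$ is injective for large $r$. The bond density matrices $\rho_x=\rho\circ T^x$ satisfy $\hat\rho_{x-1}\circ E^{[x]}=\hat\rho_x$, where $\hat\rho(b)=\Tr\rho b$. We put $\Delta_x(b)=\hat\rho_x(b)1$.

An interaction $\Phi$ is \emph{short-range} if
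\[
\sup_x\sum_{X\ni x}e^{\mu\operatorname{diam}X}\|\Phi(X)\|<\infty\quad\text{for some }\mu>0 .
\]
It is \emph{finite-range} if, in addition, its nonzero terms have bounded diameter. As in \cite{EMRS}, a state $\psi$ is a \emph{gapped ground state} of $H=\sum_X\Phi(X)$, with gap at least $\gamma>0$, if
\begin{equation}\label{gap}
\psi(a^*[H,a])\ge\gamma\Var(a),\qquad \Var(a):=\psi(a^*a)-|\psi(a)|^2,
\end{equation}
for all local $a$. When $H=\sum_xh_x$ with $h_x\ge0$, a state is \emph{frustration-free} if it vanishes on every $h_x$.

The first classification uses the weighted contraction coefficient
\[
\theta^{[l,r]}=\sup_{\|b\|\le1}\big\|\rho_{l-1}^{1/2}\,(E^{[l,r]}-\Delta_r)(b)\,\rho_{l-1}^{1/2}\big\|_1,
\qquad \theta(d)=\esssup_\omega\theta^{[1,d]}.
\]

\begin{thmx}[Short-range interactions]\label{A}
For an injective EMPS $\psi$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
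\item For all $\omega$ in a set of positive probability, $\psi_\omega$ is a gapped ground state of some short-range interaction, which may depend on $\omega$ in any way.
\item $\theta(d)$ decays exponentially in $d$.
\item There is an ergodic short-range Hamiltonian $H=\sum_xh_x$, with $0\le h_x\le1$, of which $\psi$ is almost surely the unique frustration-free ground state, with gap at least $1/2$.
\end{enumerate}
\end{thmx}

The coefficient $\theta$ measures the correlations of $\psi$ (Lemma \ref{theta}), so this confirms the conjecture of \cite{RS} for short-range interactions. Theorem \ref{A} comes from a converse to the exponential clustering theorem that needs no matrix product structure. Write $I^{+d}$ for the interval $I$ enlarged by $d$ sites at each end. Let $\cc(d)$ be the supremum of $|\psi(az)-\psi(a)\psi(z)|$ over all intervals $I$ and all contractions $a$ supported in $I$ and $z$ supported outside $I^{+d}$.

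\begin{thmx}[Converse to exponential clustering]\label{B}
A pure state $\psi$ of a spin chain is a gapped ground state of a short-range interaction if and only if $\cc(d)$ decays exponentially. In that case it is the unique frustration-free ground state, with gap at least $1/2$, of the truncated parent Hamiltonian \eqref{trunc}, for every sufficiently large even $L$.
\end{thmx}

Next consider Hamiltonians made of projections. Let $G^I$ be the support projection of $\psi$ on an interval $I$, and $K^I=1-G^I$. The usual parent Hamiltonian of range $R$ is
\[
H_R=\sum_xK^{(x,x+R]}.
\]
For bounded injectivity length and large $\eta$, the interaction $\Psi^\eta$ of \cite{EMRS} has this form.

For a set $S$ of bonds, let $\K_S$ be the span of the GNS vectors obtained by inserting arbitrary matrices into the matrix product at finitely many bonds of $S$ (see Section \ref{inter}). With $\Xi$ the GNS vector of $\psi$, define the \emph{interlaced mixing coefficient}
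\[
\rr(d)=\sup\big\{|\langle u,u'\rangle|:\ u\in\K_S,\ u'\in\K_{S'}\text{ unit vectors orthogonal to }\Xi,\ \operatorname{dist}(S,S')\ge d\big\}.
\]
It is almost surely constant. The \emph{Doeblin coefficient} $\dd(E)$ of a unital completely positive map $E$ is the largest $\alpha$ such that $E-\alpha\hat\sigma(\cdot)1$ is completely positive for some density matrix $\sigma$.

\begin{thmx}[Finite and locally finite range]\label{Cthm}
Let $\psi$ be an injective EMPS. The following hold almost surely.
\begin{enumerate}[label=(\alph*)]
\item $\psi$ is a gapped frustration-free ground state of some positive finite-range interaction if and only if $\rr(d)<1$ for some $d$. Then $H_R$ has gap at least $1-\rr(d)$ for all $R\ge2d$.
\item If $\dd(E^{[1,d]})$ is essentially bounded away from zero for some $d$, then $H_R$ is gapped for all large $R$.
\item For every $\gamma<1$, $\psi$ is the unique frustration-free ground state, with gap at least $\gamma$, of an ergodic interaction whose terms are projections $K^I$ and in which each site lies in a bounded number of terms.
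\end{enumerate}
\end{thmx}

Part (b) contains the gap condition of \cite[Theorem B]{EMRS} and needs no bound on $\rho^{-1}$ or on the injectivity length. Part (c) adds a gap to \cite[Theorem A]{EMRS} at no cost in hypotheses. It also shows that a classification must restrict the decay of the interaction.

Finally, put $e(d)=\esssup\|E^{[1,d]}-\Delta_d\|$. We say that \emph{the onset length is bounded} if, for some $\mu<1$, we have $e(d)\le\mu^d$ for all large $d$. This holds as soon as $e(d)<1$ for one $d$.

\begin{thmx}[The onset length]\label{D}
Let $\psi$ be an injective EMPS.
\begin{enumerate}[label=(\alph*)]
\item Suppose $\rho\ge\kappa1$ almost surely, for a constant $\kappa>0$. Then the conditions of Theorem \ref{A} hold if and only if the onset length is bounded, and if and only if $H_R$ is gapped for all large $R$.
\item Suppose the tensors are i.i.d., with no assumption on $\rho$. Then the conditions of Theorem \ref{A} hold if and only if the onset length is bounded. Equivalently, the support of the law of $E^{[0]}$ has joint spectral radius less than $1$ on $\M_D/\C1$.
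\end{enumerate}
\end{thmx}

Examples in Section \ref{examples} show that ``short-range'' cannot be replaced by ``finite-range'' in Theorems \ref{A} and \ref{B}. They also show that the bound on $\rho$ cannot be dropped from Theorem \ref{D}(a).

\subsection{Related literature}

A gap implies exponential clustering \cite{HK,NS}. Brand\~ao and Horodecki \cite{BH} proved that clustering implies an area law; see also \cite{Cho}. Proposition \ref{area} is a form of their theorem. We give a short infinite-volume proof, which uses their saturation of mutual information.

The work closest to Theorem \ref{B} is that of De Roeck, Fraas and Carvalho \cite{DFC}, who proved that gapped ground states of spin chains are short-range entangled; see also \cite{KSY}. They start from a gap, whereas we must produce one. Their methods, combined with \cite{BH}, may well give another route to the bare existence of a gapped Hamiltonian. For ergodic states we need more, namely a Hamiltonian that depends measurably and covariantly on the state. Under exact entropic axioms, commuting parent Hamiltonians were constructed in \cite{KLRS}. Our gap estimate combines the dark-state generators of \cite{Kraus} with perturbation theory around a product system, in the spirit of \cite{MZ,Y}.

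Theorem \ref{Cthm}(a) rests on the detectability lemma \cite{AALV,AAV}. A finite-volume criterion in terms of ground state projections is given in \cite{KL}. The coefficient $\rr$ is modelled on classical interlaced mixing \cite{Br}. Parts (b) and (c) use the martingale method \cite{FNW,N}, recently sharpened in the translation-invariant case in \cite{RMS}. Doeblin and Dobrushin coefficients have been used to bound contraction and correlations \cite{Hi,P}. The new point here is that $\dd$ directly bounds the martingale angle.

\subsection{Discussion and an open problem}

Two things remain when the Schmidt coefficients are not bounded below. The criterion $\rr(d)<1$ is exact, but it involves arbitrarily many bonds, unlike the sufficient condition of Theorem \ref{Cthm}(b). Also, we do not classify finite-range Hamiltonians that are frustrated.

\begin{problem}
Which injective EMPS with unbounded $\rho^{-1}$ are gapped ground states of finite-range interactions that need not be frustration-free?
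\end{problem}

\subsection{Organization of the paper}

Section \ref{prelim} fixes notation. Sections \ref{clus} and \ref{parent} prove that clustering implies a gap, and Appendix \ref{app} supplies the other half of Theorem \ref{B}. Section \ref{emps} proves Theorem \ref{A}. Section \ref{proj} proves Theorems \ref{Cthm} and \ref{D} and gives the examples.

\section{Preliminaries}\label{prelim}

\subsection{Pure states of spin chains}

Each site carries $\C^n$, with $n\ge2$. We write $\A_X$ for the observables in $X\subset\Z$. For finite $X$, we write $\HH^X$ for the Hilbert space, $\psi_X$ for the density matrix of $\psi$, and $\Ent(X)$ for its entropy. Intervals are finite.

Let $\psi$ be pure, with GNS space $\K$ and vector $\Xi$. For finite $X$ we have $\K=\HH^X\otimes\K_{X^c}$, and $\A_{X^c}$ acts irreducibly on the second factor. By Kaplansky's density theorem, $z$ in the definition of $\cc(d)$ may therefore be any contraction on $\K_{(I^{+d})^c}$.

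If a unit vector $\zeta\in\HH\otimes\HH'$ has marginal $\sigma$ on $\HH$, its Schmidt decomposition gives
\begin{equation}\label{schmidt}
\sup_{\|z\|\le1}|\langle\zeta,(y\otimes z)\zeta\rangle|=\|\sigma^{1/2}y\sigma^{1/2}\|_1 .
\end{equation}
We also use Uhlmann's theorem \cite{W}. Any density matrix $\sigma'$ of rank at most $\dim\HH'$ has a purification $\zeta'\in\HH\otimes\HH'$ with $\langle\zeta,\zeta'\rangle=F:=\|\sigma^{1/2}\sigma'^{1/2}\|_1$. Moreover
\begin{equation}\label{fid}
\|\zeta-\zeta'\|^2\le\|\sigma-\sigma'\|_1,\qquad F^2\ge e^{-\Tr\sigma(\log\sigma-\log\sigma')}.
\end{equation}

\subsection{Ergodic matrix product states}

For $I=[l,r]$, define an isometry $V^I:\C^D\to\HH^I\otimes\C^D$ and maps $E^I_a$, $a\in\A_I$, by
\[
V^Iv=\sum_{i_l,\dots,i_r}\ket{i_l\cdots i_r}\otimes X_r^{i_r}\cdots X_l^{i_l}v,\qquad E^I_a(b)=V^{I*}(a\otimes b)V^I .
\]
The state is $\psi(a)=\hat\rho_{l-1}(E_a^I(1))$. With $(f_i)$ the standard basis of $\C^D$, the vector
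\[
\Xi^I=\sum_if_i\otimes V^I\rho_{l-1}^{1/2}f_i\in\C^D\otimes\HH^I\otimes\C^D
\]
purifies $\psi_I$. Its marginal on the last factor is $\rho_r$, and
\begin{equation}\label{XiI}
\langle\Xi^I,(z\otimes a\otimes b)\Xi^I\rangle=\Tr\big(z^{\mathsf T}\rho_{l-1}^{1/2}E_a^I(b)\rho_{l-1}^{1/2}\big).
\end{equation}
Let $\G^I$ be the span of the vectors $(1\otimes\bra w)V^Iv$. For an injective EMPS the following facts hold almost surely \cite[Sections 3 and 4]{EMRS}; the first is due to \cite{MS}.
\begin{enumerate}[label=(F\arabic*)]
\item Each $\rho_r$ is invertible, so that $\G^I=\ran G^I$. Also $\|E^{[l,r]}-\Delta_r\|\to0$ as $l\to-\infty$.
\item $\psi$ is pure, and it is the only state that vanishes on $K^I$ for all intervals $I$.
\item An interval containing an injective interval is injective. If $A,B,B'$ are consecutive intervals and $B$ is injective, then
\[
(\G^{A\cup B}\otimes\HH^{B'})\cap(\HH^A\otimes\G^{B\cup B'})=\G^{A\cup B\cup B'}.
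\]
\end{enumerate}

\section{Exponentially clustering pure states}\label{clus}

In this section and the next, $\psi$ is any pure state with $\cc(d)\le C_0e^{-\nu d}$, where $0<\nu\le1$. The constants $C,c>0$ depend only on $n,C_0,\nu$ and may change from line to line.

\begin{lem}\label{rigid}
Let $J=I^{+d}$, and let $\Pi$ be the spectral projection of $\psi_J$ for $[t,\infty)$, where $t>0$. Then
\[
\|\Pi(a-\psi(a))\Pi\|\le\cc(d)\|a\|/t\qquad(a\in\A_I).
\]
There is a projection $P\in\A_I$ of rank at most $n^{2d}$ with $\psi(1-P)\le\cc(d)/\|\psi_J\|$.
\end{lem}

\begin{proof}
By \eqref{schmidt}, $\|\psi_J^{1/2}(a-\psi(a))\psi_J^{1/2}\|_1\le\cc(d)\|a\|$. This gives the first claim. For the second, let $u$ be a top eigenvector of $\psi_J$, and let $P$ be the support projection of its marginal on $I$. The rank of $P$ is at most $\dim\HH^{J\setminus I}=n^{2d}$. Apply the first claim to $a=1-P$, which annihilates $u$.
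\end{proof}

Let $m(I,d)=\Ent(I)+\Ent(I^{+d}\setminus I)-\Ent(I^{+d})$ be the mutual information between $I$ and its collar.

\begin{lem}\label{signs}
$\|\psi_I\|\ge e^{-m(I,d)}-\cc(d)$.
\end{lem}

\begin{proof}
Put $J=I^{+d}$. By \eqref{fid}, the state $\psi_I\otimes\psi_{J\setminus I}$ has a purification $\zeta\in\K$ with $|\langle\zeta,\Xi\rangle|^2\ge e^{-m(I,d)}$. In eigenbases of the two factors,
\[
\zeta=\sum_{i,j}\sqrt{p_ip_j'}\;e_i\otimes e'_j\otimes g_{ij},
\]
with orthonormal $g_{ij}\in\K_{J^c}$. Let $P_i=\ket{e_i}\bra{e_i}$ and $Z_i=\sum_j\ket{g_{ij}}\bra{g_{ij}}$. The projection $\sum_iP_iZ_i$ fixes $\zeta$, so its expectation in $\Xi$ is at least $e^{-m(I,d)}$.

Take independent uniform signs $s_i$, and put $a=\sum s_iP_i$ and $z=\sum s_iZ_i$. These are contractions. Averaging their covariance over the signs gives
\[
\cc(d)\ge\sum_i\langle\Xi,P_iZ_i\Xi\rangle-\sum_ip_i\langle\Xi,Z_i\Xi\rangle\ge e^{-m(I,d)}-\max_ip_i.\qedhere
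\]
\end{proof}

\begin{prop}[Area law]\label{area}
$\|\psi_I\|\ge c$ for all intervals $I$. Consequently, for every $I$ and $s\ge1$ there is a projection $P\in\A_I$ with
\begin{equation}\label{tail}
\operatorname{rank}P\le n^{2s},\qquad\psi(1-P)\le Ce^{-\nu s}.
\end{equation}
\end{prop}

\begin{proof}
Put $\delta=\nu^2/(72\log n)$. Call an interval $Z$ of length $l$ \emph{good} if $m(Z,l)\le\delta l$. The estimates of the next paragraph hold for $l\ge l_0(n,C_0,\nu)$.

If $Z$ is good, then $\|\psi_Z\|\ge\frac12e^{-\delta l}$ by Lemma \ref{signs}. Let $s=\lceil2\delta l/\nu\rceil<l/2$. Apply Lemma \ref{rigid} to $Z$ with $s$ sites removed at each end. Regarded as an element of $\A_Z$, the resulting projection $P$ has rank at most $n^{4s}$, and $\psi(1-P)\le2C_0e^{-\delta l}$. Pinching by $P$ does not decrease entropy, so
\[
\Ent(Z)\le\log2+4s\log n+2C_0e^{-\delta l}\,l\log n\le\nu l/8 .
\]
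Suppose an interval $Y$ is bordered on both sides by good intervals of length $l$. Mutual information is at most twice the entropy of either party, so $m(Y,l)\le\nu l/2$. Lemma \ref{signs} gives
\begin{equation}\label{Y}
\|\psi_Y\|\ge\tfrac12e^{-\nu l/2}.
\end{equation}

Now choose $k_0$ with $3^{k_0}\ge l_0$. Put $k_1=k_0+\lceil6\log n/\delta\rceil$ and $N=3^{k_1}$. If $|I|\le2N$, then $\|\psi_I\|\ge n^{-2N}$. Otherwise consider the two windows of length $N$ at the ends of $I$. Partition both into intervals of length $3^k$, and let $\sigma_k\in[0,2N\log n]$ be the sum of the entropies of these intervals. By subadditivity,
\[
\sigma_k-\sigma_{k+1}\ge\sum_Zm(Z,3^k),
\]
where $Z$ runs over the middle thirds of the intervals of length $3^{k+1}$.

For some $k\in[k_0,k_1)$ the left side is at most $\delta N/3$. Each window contains $N/3^{k+1}$ middle thirds, so each contains a good one. The interval $Y$ between these two satisfies \eqref{Y} with $l=3^k\le N$, and $|I\setminus Y|\le2N$. Hence $\|\psi_I\|\ge n^{-2N}\|\psi_Y\|\ge c$. Lemma \ref{rigid} now gives \eqref{tail}.
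\end{proof}

\begin{prop}[Approximate product structure]\label{split}
Let $L$ be even. There is a factorization $\A_\Z=\bigotimes_{k\in\Z}\B_k$ into matrix algebras with
\[
\B_k\subset\A_{((k-1)L,(k+1)L]},\qquad\A_{(kL,(k+1)L]}\subset\B_k\otimes\B_{k+1},
\]
and there are rank-one projections $p_k\in\B_k$ with $\psi(1-p_k)\le Ce^{-cL}$.
\end{prop}

\begin{proof}
\emph{Step 1: half-lines decouple in norm.} Let $A$ and $B$ be left and right half-lines with $d$ sites between them. Let $y$ be a local contraction supported in $A\cup I$, where $I\subset B$ is an interval, and take $P$ from \eqref{tail}. Replacing $y$ by $PyP$ changes its expectation, in $\psi$ or in $\psi|_A\otimes\psi|_B$, by at most $2\psi(1-P)^{1/2}$. Expansion in matrix units writes $PyP$ as a sum of at most $n^{4s}$ products of contractions. Taking $s=\lceil\nu d/(8\log n)\rceil$, we get
\begin{equation}\label{mix}
\big\|\psi|_{A\cup B}-\psi|_A\otimes\psi|_B\big\|\le n^{4s}\cc(d)+Ce^{-\nu s/2}\le Ce^{-cd}.
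\end{equation}

Both states in \eqref{mix} are factor states, and the first is of type I. For large $d$ their distance is less than $2$, so they are quasi-equivalent. Thus $\A_A$ generates a type I factor on $\K$. This is the split property \cite{Mat}, and it is unaffected by moving the end of $A$ by finitely many sites. So whenever $\Z=A\cup M\cup B$ with $M$ an interval, we have $\K=\K_A\otimes\HH^M\otimes\K_B$. We write $\psi_A$, $\psi_B$ and $\psi_{A\cup B}$ for the corresponding marginals of $\Xi$.

\emph{Step 2: one cut.} If $|M|=L/2$, then $\psi_{A\cup B}$ has rank at most $n^{L/2}$. By \eqref{mix}, the largest $n^{L/2}$ eigenvalues of $\psi_A\otimes\psi_B$ sum to at least $1-Ce^{-cL}$. The same is then true of $\psi_A$ and of $\psi_B$, and hence of the marginal of any half-line.

Now take $|M|=L$. By \eqref{mix} and what we just showed, $\psi_{A\cup B}$ is within $Ce^{-cL}$ of a product of two density matrices of rank at most $n^{L/2}$. Such a product has a product purification for any factorization of $\HH^M$ into two spaces of dimension $n^{L/2}$. Any other purification differs from this one by a unitary on $\HH^M$. By \eqref{fid}, there is therefore a factorization $\HH^M=\HH'\otimes\HH''$ for which $\Xi$ is within $\eta=Ce^{-cL}$ of a product vector in $(\K_A\otimes\HH')\otimes(\HH''\otimes\K_B)$.

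\emph{Step 3: all cuts.} Do this for each $M=(kL,(k+1)L]$, obtaining $\HH'_k$ and $\HH''_k$. Let $\B_k$ be the algebra of $\HH''_{k-1}\otimes\HH'_k$. Write $\K$ as the tensor product of this space with the parts to its left and to its right. By Step 2, each outer factor carries a rank-one projection that moves $\Xi$ by at most $\eta$. Applying both projections gives a threefold product vector within $2\eta$ of $\Xi$. Let $p_k$ project onto its middle factor. Then $\psi(1-p_k)\le4\eta^2$.
\end{proof}

\section{Truncated parent Hamiltonians}\label{parent}

\subsection{Construction}

The usual parent Hamiltonian accepts every vector in the support of $\psi_I$, however small its weight. We reject the vectors of small weight, and then correct the resulting error on larger scales.

Fix an even $L$. For $j\ge0$ put $R_j=2^{j+1}L$ and $J_{x,j}=[x-R_j,x+R_j]$. Let $\Pi_{x,j}$ be the spectral projection of $\psi_{J_{x,j}}$ for $[e^{-\nu R_j/4},\infty)$. Define
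\begin{equation}\label{trunc}
Q_{x,j}=(1-\Pi_{x,0})\cdots(1-\Pi_{x,j}),\qquad Q_x=\lim_{j\to\infty}Q_{x,j},\qquad H=\sum_xh_x,\quad h_x=Q_x^*Q_x .
\end{equation}

\begin{lem}\label{conv}
For $j\ge1$ we have $\|Q_{x,j}-Q_{x,j-1}\|\le Ce^{-cR_j}$. The Hamiltonian $H$ is short-range, $0\le h_x\le1$, and $\psi(h_x)=0$.
\end{lem}

\begin{proof}
By \eqref{tail}, the eigenvalues of $\psi_{J_{x,j}}$ other than the largest $n^{2s}$ sum to at most $Ce^{-\nu s}$. With $s=\lceil\nu R_j/(16\log n)\rceil$ this gives
\begin{equation}\label{weight}
\psi(1-\Pi_{x,j})\le n^{2s}e^{-\nu R_j/4}+Ce^{-\nu s}\le Ce^{-cR_j}.
\end{equation}
For a projection $q$ supported in $[x-R_j/2,x+R_j/2]$, Lemma \ref{rigid} gives
\begin{equation}\label{qPi}
\|q\Pi_{x,j}\|^2=\|\Pi_{x,j}q\Pi_{x,j}\|\le\psi(q)+C_0e^{-\nu R_j/4}.
\end{equation}
Take $q=1-\Pi_{x,j-1}$. Since $Q_{x,j}-Q_{x,j-1}=-Q_{x,j-1}q\Pi_{x,j}$, the first claim follows from \eqref{weight} and \eqref{qPi}.

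So the limit in \eqref{trunc} exists in norm. Moreover $H$ is given by the short-range interaction
\[
\Phi(J_{x,j})=Q_{x,j}^*Q_{x,j}-Q_{x,j-1}^*Q_{x,j-1},\qquad Q_{x,-1}:=0 .
\]
Finally, $\|Q_{x,j}\Xi\|\le\|(1-\Pi_{x,j})\Xi\|\to0$ by \eqref{weight}.
\end{proof}

\subsection{The spectral gap}

Let $\A_\Z=\bigotimes_k\B_k$ be a product of matrix algebras, with rank-one projections $p_k\in\B_k$, and put $q_k=1-p_k$. Write $\B_S=\bigotimes_{k\in S}\B_k$. Let $X_{k,j}=\{i:|i-k|\le2^{j+2}\}$, a set of size $N_j=2^{j+3}+1$.

\begin{lem}\label{lind}
Let $W_{k,-1}=q_k$. For $j\ge0$, let $W_{k,j}\in\B_{X_{k,j}}$ be contractions with $\|W_{k,j}-W_{k,j-1}\|\le w_j$. Suppose that
\[
\epsilon:=8\sum_{j\ge0}N_j3^{N_j}w_j<1,
\]
and put $W_k=\lim_jW_{k,j}$. If a state $\psi$ vanishes on every $W_k^*W_k$, then it is the only such state, and for all local $a$
\[
\sum_k\psi(a^*W_k^*W_ka)\ge(1-\epsilon)\Var(a).
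\]
\end{lem}

\begin{proof}
Let $\mathcal R_k$ be the conditional expectation onto $\B_{\Z\setminus\{k\}}$ defined by $p_kap_k=\mathcal R_k(a)p_k$. Put
\[
\mathcal L_k^W(a)=W^*(\mathcal R_k(a)+a)W-W^*Wa-aW^*W,\qquad\mathcal L_k=\mathcal L_k^{W_k}.
\]
Expanding $a$ in blocks with respect to $p_k$ and $q_k$ shows that $\mathcal L_k^{q_k}=\mathcal R_k-\mathrm{id}$. Hence
\[
\mathcal L_k=\mathcal R_k-\mathrm{id}+\sum_{j\ge0}\mathcal V_{k,j},\qquad\mathcal V_{k,j}=\mathcal L_k^{W_{k,j}}-\mathcal L_k^{W_{k,j-1}}.
\]
The map $\mathcal V_{k,j}$ has norm at most $8w_j$. It commutes with $\mathcal R_i$ for $i\notin X_{k,j}$, and it vanishes on operators supported outside $X_{k,j}$.

\emph{Step 1: inverting $\sum_k\mathcal L_k$.} Every local $a$ is a finite sum of the components
\[
a_S=\prod_{k\in S}(\mathrm{id}-\mathcal R_k)\prod_{k\notin S}\mathcal R_k\,(a).
\]
The component $a_S$ lies in $\mathcal Y_S=\{b\in\B_S:\mathcal R_kb=0\text{ for all }k\in S\}$, and $a_\emptyset$ is a scalar. On $\mathcal Y_S$ the map $\mathcal N=\sum_k(\mathrm{id}-\mathcal R_k)$ is multiplication by $|S|$. Let $\mathcal Y$ be the $\ell^1$ direct sum of the $\mathcal Y_S$ over finite nonempty $S$. An element $a\in\mathcal Y$ has a sum $\bar a\in\A_\Z$, with $\|\bar a\|\le\|a\|_{\mathcal Y}$.

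Let $b\in\mathcal Y_S$. For fixed $j$, the operator $\mathcal V_{k,j}b$ is nonzero for at most $N_j|S|$ values of $k$. Its components are indexed by the sets $(S\setminus X_{k,j})\cup X'$ with $X'\subset X_{k,j}$, and have norm at most $2^{|X'|}\,8w_j\|b\|$. Their norms therefore sum to at most $3^{N_j}\,8w_j\|b\|$.

Let $\mathcal V$ be $\sum_{k,j}\mathcal V_{k,j}$ with the scalar component dropped. We have shown that $\|\mathcal V\mathcal N^{-1}\|\le\epsilon$ on $\mathcal Y$. Thus
\[
\mathcal T=\mathcal N^{-1}(1-\mathcal V\mathcal N^{-1})^{-1}
\]
has norm at most $(1-\epsilon)^{-1}$. For $a\in\mathcal Y$ we have $\mathcal N\mathcal Ta\in\mathcal Y$, and so
\begin{equation}\label{poisson}
-\sum_k\mathcal L_k(\overline{\mathcal Ta})=\bar a-\lambda(a)1
\end{equation}
for a scalar $\lambda(a)$, with absolute convergence.

\emph{Step 2: uniqueness.} A state that vanishes on $W_k^*W_k$ vanishes on the range of $\mathcal L_k$, by Cauchy--Schwarz. If it does so for all $k$, then by \eqref{poisson} its value on $\bar a$ is $\lambda(a)$. This determines the state.

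\emph{Step 3: the gap.} Let $H'\ge0$ be the operator on $\K$ associated with the closed form $\sum_k\|W_ku\|^2$. This form is finite on $a\Xi$ for local $a$, because $W_ka\Xi=[W_k,a]\Xi$.

For $a\in\mathcal Y$ write $a^\circ=(\bar a-\psi(\bar a))\Xi$. Since $W_k\Xi=0$, we have $\mathcal L_k(b)\Xi=-W_k^*W_kb\Xi$ for all $b$. So \eqref{poisson} says that $\sum_kW_k^*W_k(\mathcal Ta)^\circ$ converges in norm to $a^\circ$. It follows that $(\mathcal Ta)^\circ$ is in the domain of $H'$ and that $H'(\mathcal Ta)^\circ=a^\circ$. Iterating, $a^\circ=H'^{\,m}(\mathcal T^ma)^\circ$ for all $m$.

If $P$ is the spectral projection of $H'$ for $[0,t]$, with $t<1-\epsilon$, then
\[
\|Pa^\circ\|\le2\,t^m(1-\epsilon)^{-m}\|a\|_{\mathcal Y}\longrightarrow0 .
\]
So the spectral measure of $a^\circ$ is supported in $[1-\epsilon,\infty)$, which proves the inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
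Proposition \ref{expcl} shows that a gap implies clustering. For the converse, take $\B_k$ and $p_k$ from Proposition \ref{split}, and put
\[
W_{k,j}=q_kQ_{kL,j}\in\B_{X_{k,j}}.
\]
By \eqref{qPi}, $\|W_{k,0}-q_k\|=\|q_k\Pi_{kL,0}\|\le Ce^{-cL}$. Together with Lemma \ref{conv}, this allows $w_j=Ce^{-c2^jL}$. Hence $\epsilon\le1/2$ once $L$ exceeds a constant depending only on $n,C_0,\nu$.

We have $W_k^*W_k\le h_{kL}$. So Lemma \ref{lind} gives uniqueness of the frustration-free state, and
\[
\psi(a^*[H,a])=\sum_x\psi(a^*h_xa)\ge\sum_k\psi(a^*W_k^*W_ka)\ge\tfrac12\Var(a).\qedhere
\]
\end{proof}

\section{Classification of gapped EMPS}\label{emps}

From now on $\psi$ is an injective EMPS. The random variable $\cc(d)$ is $T$-invariant, so it is almost surely constant.

\begin{lem}\label{theta}
Almost surely, $\theta(d)\le\cc(d)\le4D^2\theta(d)$.
\end{lem}

\begin{proof}
Let $J=I^{+d}=A\cup I\cup B$, with $A$ on the left. Let $a\in\A_I$ be a contraction and $y=a-\psi(a)$. Both $\Xi$ and $\Xi^J$ purify $\psi_J$. By (F2) and \eqref{schmidt},
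\begin{equation}\label{virt}
\sup_z|\psi(yz)|=\sup_{z'}|\langle\Xi^J,(y\otimes z')\Xi^J\rangle|.
\end{equation}
Here $z$ runs over contractions outside $J$, and $z'$ over contractions on the two bond spaces.

For the upper bound, write $z'$ as a sum of $D^2$ products $z_1\otimes b$ of contractions. Evaluate each by \eqref{XiI}, using $E^J_y=E^AE^I_yE^B$. Replacing $E^A$ by the corresponding $\Delta$ costs at most $2\theta^A$. Since $\psi(y)=0$, what remains is bounded by
\[
|\langle\Xi^I,(1\otimes y\otimes b')\Xi^I\rangle|,\qquad b'=(E^B-\Delta_{\max B})(b).
\]
By \eqref{schmidt}, applied to the right bond space of $\Xi^I$, this is at most $2\theta^B$.

For the lower bound, take $I=[l,0]$, so that $B=[1,d]$. Let $b$ be a contraction and define $b'$ as above. Then
\[
\langle\Xi^I,(1\otimes a\otimes b')\Xi^I\rangle=\langle\Xi^J,(1\otimes y\otimes b)\Xi^J\rangle,
\]
which has modulus at most $\cc(d)$ by \eqref{virt}. Let $\sigma_l$ be the marginal of $\Xi^I$ on its two bond spaces. Taking the supremum over $a$ and using \eqref{schmidt} gives
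\[
\|\sigma_l^{1/2}(1\otimes b')\sigma_l^{1/2}\|_1\le\cc(d).
\]
By (F1) and \eqref{XiI}, $\sigma_l-\rho_{l-1}^{\mathsf T}\otimes\rho_0\to0$ as $l\to-\infty$. The square root is uniformly continuous on density matrices. Hence $\|\rho_0^{1/2}b'\rho_0^{1/2}\|_1\le\cc(d)$, and so $\theta^{[1,d]}\le\cc(d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Assume (a). Choose one $\omega$ for which $\psi_\omega$ is pure and gapped and Lemma \ref{theta} holds for all $d$. Theorem \ref{B} then gives (b).

Assume (b). By Lemma \ref{theta}, Theorem \ref{B} applies almost surely with deterministic $C_0$, $\nu$ and $L$. The operator $h_x$ is a fixed Borel function of the density matrices $\psi_{J_{x,j}}$. So it is measurable, and $h_{x+1}(\omega)$ is the translate of $h_x(T\omega)$. This gives (c), and (c) trivially implies (a).
\end{proof}

\section{Parent Hamiltonians of finite and locally finite range}\label{proj}

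\subsection{Interlaced mixing}\label{inter}

Bond $x$ lies between sites $x$ and $x+1$. Let $b=(b_x)$ be a family of matrices, all but finitely many equal to $1$. Choose an injective interval $I=[l,r]$ with $b_x=1$ outside $[l-1,r]$, and put
\[
V^I[b]v=\sum_{i_l,\dots,i_r}\ket{i_l\cdots i_r}\otimes b_rX_r^{i_r}b_{r-1}\cdots b_lX_l^{i_l}b_{l-1}v .
\]
By injectivity, $V^I[b]=(a\otimes1)V^I$ for some $a\in\A_I$. The vector $\Xi[b]=a\Xi$ depends on neither $a$ nor $I$. It is fixed by $G^J$ whenever $b_x=1$ at all bonds interior to $J$.

The space $\K_S$ is the span of the vectors $\Xi[b]$ with $b_x=1$ for $x\notin S$. Their inner products are given by the tensors and $\rho$. So $\rr(d)$ is measurable and $T$-invariant.

\begin{proof}[Proof of Theorem \ref{Cthm}(a)]
Fix $L$. Put $I_k=((k-1)L,(k+1)L]$, $G_k=G^{I_k}$ and $K_k=1-G_k$. Let $P_e$ and $P_o$ be the strong products of the $G_k$ over even and odd $k$ respectively. On a vector $a\Xi$ with $a$ local, only finitely many factors act.

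\emph{Sufficiency.} Take $L=d$, and let $a$ be local. Let $I$ be the union of the $I_k$ with $k$ even and $|k|\le N$. For large $N$ we have $P_ea\Xi=a'\Xi$, where $(a'\otimes1)V^I$ maps $\C^D$ into $\bigotimes_k\G^{I_k}\otimes\C^D$. Every such map is a linear combination of maps $V^I[b]$ with rank-one matrices inserted at odd multiples of $L$.

Thus $\ran P_e\subset\overline{\K_{L+2L\Z}}$, and likewise $\ran P_o\subset\overline{\K_{2L\Z}}$. On $\Xi^\perp$ we get $\|P_eP_o\|\le\rr(d)$, and hence $\|P_e+P_o\|\le1+\rr(d)$. So for $R\ge2d$, as quadratic forms on $\Xi^\perp$,
\[
H_R\ge\sum_kK_k\ge(1-P_e)+(1-P_o)\ge1-\rr(d).
\]

\emph{Necessity.} Let $\psi$ be a gapped frustration-free ground state of a positive finite-range $\Phi$. Choose $L$ larger than the range. If $X\subset I_k$, then $\Phi(X)\le\|\Phi(X)\|K_k$. So $\sum_kK_k$ has a gap $\gamma>0$.

We repeat the proof of the detectability lemma \cite{AAV}. Let $u=a\Xi\perp\Xi$ with $a$ local. Put $\zeta=P_eu$ and $w=P_o\zeta$. For odd $j$, let $\zeta_j$ be $\zeta$ multiplied by all $G_i$ with $i$ odd and $i\le j$. For odd $k$ we have $K_kw=0$. For even $k$ we have $K_k\zeta_{k-3}=0$, so
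\[
\|K_kw\|^2\le\|K_k\zeta_{k+1}\|^2\le\|\zeta_{k+1}-\zeta_{k-3}\|^2=\|\zeta_{k-3}\|^2-\|\zeta_{k+1}\|^2 .
\]
Summing over $k$ gives $\gamma\|w\|^2\le2(\|u\|^2-\|w\|^2)$. Hence $\|P_oP_eu\|\le(1+\gamma/2)^{-1/2}\|u\|$.

Now let $u\in\K_S$ and $u'\in\K_{S'}$ be unit vectors orthogonal to $\Xi$, with $\operatorname{dist}(S,S')\ge5L$. In $P_oP_eu$ we may delete every factor $G_k$ except some for which $I_k$ lies within distance $4L$ of $S$. Each remaining factor fixes $u'$. Therefore $\langle u',u\rangle=\langle u',P_oP_eu\rangle$, and $\rr(5L)\le(1+\gamma/2)^{-1/2}<1$.
\end{proof}

\subsection{A Doeblin bound for the martingale method}

Call a map $\hat\sigma(\cdot)1$ a \emph{replacement}. Composing a replacement, on either side, with a unital completely positive map gives a replacement. Hence
\begin{equation}\label{doeb}
1-\dd(EE')\le(1-\dd(E))(1-\dd(E')).
\end{equation}

\begin{lem}\label{angle}
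Let $A,B$ be consecutive intervals, and let $\zeta\in\HH^A\otimes\C^D$ be orthogonal to $\ran V^A$. Then
\[
\|G^{A\cup B}V^B\zeta\|^2\le(1-\dd(E^B))\|\zeta\|^2 .
\]
\end{lem}

\begin{proof}
Write $E^B=\alpha\hat\sigma(\cdot)1+(1-\alpha)F$, with $\alpha=\dd(E^B)$ and $F$ unital and completely positive. Any $u\in\G^{A\cup B}\otimes\C^D$ has the form $u=\sum_jb_jV^Bw_j$, with $w_j\in\ran V^A$ and with $b_j\in\M_D$ acting on the bond space. Put $v=\sum_jF(b_j)w_j$. Since $\zeta\perp w_j$,
\[
\langle V^B\zeta,u\rangle=\sum_j\langle\zeta,E^B(b_j)w_j\rangle=(1-\alpha)\langle\zeta,v\rangle .
\]
By complete positivity and the Schwarz inequality for $F$,
\[
\|u\|^2=\sum_{i,j}\langle w_i,E^B(b_i^*b_j)w_j\rangle\ge(1-\alpha)\sum_{i,j}\langle w_i,F(b_i^*b_j)w_j\rangle\ge(1-\alpha)\|v\|^2 .
\]
So $|\langle V^B\zeta,u\rangle|\le\sqrt{1-\alpha}\,\|\zeta\|\|u\|$.
\end{proof}

\begin{lem}\label{mart}
Let $x_0<\dots<x_N$ and $B_k=(x_k,x_{k+1}]$, and suppose that $\dd(E^{B_k})\ge1-\epsilon$ for all $k$, where $\epsilon<1/2$. Put $I=(x_0,x_N]$. For $a\in\A_{(x_0,x_{N-1}]}$,
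\[
\sum_{k=0}^{N-2}\psi(a^*K^{B_k\cup B_{k+1}}a)\ge(1-\sqrt{2\epsilon})^2\Big(\psi(a^*a)-\hat\rho_{x_0}\big(E_a^I(1)^*E_a^I(1)\big)\Big).
\]
For fixed $a$, the last bracket tends to $\Var(a)$ as $x_0\to-\infty$.
\end{lem}

\begin{proof}
On $\C^D\otimes\HH^I\otimes\C^D$, let $P_k$ be the range projection of $1\otimes V^{(x_k,x_N]}$, with $P_N=1$. These projections increase with $k$. Put $Y_k=P_{k+1}-P_k$, $g_k=G^{B_k\cup B_{k+1}}$ and $u=a\Xi^I$. Then $Y_{N-1}u=0$, so the bracket equals
\[
\|u\|^2-\|P_0u\|^2=\sum_{k\le N-2}\|Y_ku\|^2=:U^2 .
\]

Lemma \ref{angle} gives $\|g_kY_k\|\le\sqrt\epsilon$. Also $g_kP_k=P_k$, and $g_k$ commutes with $P_{k+2}$. So $g_k$ commutes with $Y_k+Y_{k+1}$, and
\[
\|Y_ku\|\le\|(1-g_k)u\|+\sqrt\epsilon\,\|(Y_k+Y_{k+1})u\| .
\]
Taking $\ell^2$ norms in $k$ gives
\[
U\le\Big(\sum_k\|(1-g_k)u\|^2\Big)^{1/2}+\sqrt{2\epsilon}\,U,
\]
which is the inequality. By (F1), $E_a^I(1)\to\psi(a)1$ as $x_0\to-\infty$.
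\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}(b),(c)]
(b) By \eqref{doeb} there is $L$ such that almost surely $\dd(E^B)\ge7/8$ for all intervals $B$ of length $L$. Apply Lemma \ref{mart} with $x_k=x_0+kL$ and let $x_0\to-\infty$. This shows that $H_R$ has gap at least $1/4$ for $R\ge2L$.

(c) Choose $\epsilon\in(0,1/2)$ with $(1-\sqrt{2\epsilon})^2\ge\gamma$. On an injective interval the Choi matrix of $E$ is positive definite, so $\dd>0$. Hence $\Pr[\dd(E^{[1,d]})\ge\alpha]>0$ for some $d$ and some $\alpha>0$. By recurrence and \eqref{doeb}, $\dd(E^{[1,L]})\to1$ almost surely as $L\to\infty$.

Call $x$ \emph{regular} if $(x,x+L]$ is injective and $\dd(E^{(x,x+L]})\ge1-\epsilon$. Fix $L$ so that this has positive probability. The regular points are then unbounded in both directions. Let $s(x)$ be the least regular point that is at least $x+L$, and put
\[
H=\sum_{x\text{ regular}}K^{(x,\,s(s(x))]}.
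\]
This interaction is ergodic.

Let $z_1>z_2>\cdots$ be the regular points less than a site $y$. The map $s$ is nondecreasing and $s(z_{i+L})\le z_i$. So $s(s(z_i))<y$ for $i>2L$, and $y$ lies in at most $2L$ terms. In particular the surface energy is bounded, so $H$ generates a dynamics \cite[Theorem 6.2.6]{BR}.

Take any regular $x_0$ and put $x_{k+1}=s(x_k)$. The blocks $B_k$ are injective and have $\dd\ge1-\epsilon$. Lemma \ref{mart}, with $x_0\to-\infty$, gives the gap. By (F3), a frustration-free state vanishes on every $K^{(x_0,x_N]}$, and hence on every $K^I$. By (F2) it equals $\psi$.
\end{proof}

\subsection{The onset length}

For consecutive intervals,
\[
(E^{[l,m]}-\Delta_m)(E^{[m+1,r]}-\Delta_r)=E^{[l,r]}-\Delta_r .
\]
So $e(d)$ is submultiplicative. It decays exponentially as soon as one of its values is less than $1$.

\begin{proof}[Proof of Theorem \ref{D}]
(a) We have $\kappa e(d)\le\theta(d)\le e(d)$, which gives the first equivalence. The Choi matrix of $\Delta_d$ is $\rho_d^{\mathsf T}\otimes1\ge\kappa$. That of $E^{[1,d]}-\Delta_d$ has norm at most $D^2e(d)$.

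If the onset length is bounded, choose $d$ with $D^2e(d)\le\kappa/2$. Then almost surely $[1,d]$ is injective and $\dd(E^{[1,d]})\ge1/2$, so Theorem \ref{Cthm}(b) applies. Conversely, $H_R$ is short-range, so a gap for $H_R$ gives Theorem \ref{A}(a).

(b) Let $\bar E$ be the map induced on $\M_D/\C1$, with the quotient norm. Since $\Delta_d=\Delta_0E^{[1,d]}$,
\[
\|\bar E^{[1,d]}\|\le\|E^{[1,d]}-\Delta_d\|\le2\|\bar E^{[1,d]}\| .
\]
By (F1), $\rho_0$ is a function of the tensors at sites $x\le0$. It is therefore independent of $\bar E^{[1,d]}$.

Choose $\kappa>0$ with $\Pr[\rho_0\ge\kappa1]>0$. On this event $\theta^{[1,d]}\ge\kappa\|\bar E^{[1,d]}\|$. By independence,
\[
\kappa\,\esssup\|\bar E^{[1,d]}\|\le\theta(d)\le e(d)\le2\,\esssup\|\bar E^{[1,d]}\| .
\]
The essential supremum is the largest norm of a product of $d$ elements of the support. It decays exponentially exactly when the joint spectral radius is less than $1$.
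\end{proof}

\subsection{Examples}\label{examples}

Let $D=2$, and let each site consist of a left and a right qubit, with basis labels $(i,j)$. Mark the sites independently with probability $1/2$. At a marked site use
\[
X^{(i,j)}=\sqrt{t_j}\,\ket j\bra i,\qquad t_0=1-t,\quad t_1=t\in(0,1).
\]
At an unmarked site the nonzero matrices are
\[
X^{(0,0)}=\ket0\bra0+s\ket1\bra1,\qquad X^{(1,0)}=\sqrt{1-s^2}\,\ket0\bra1,\qquad 0<s\le1 .
\]
An interval containing a marked site is injective, and its transfer operator is a replacement.

The state is a product over pairs $y<y'$ of consecutive marked sites. The factor for such a pair is
\begin{equation}\label{cluster}
\sqrt{1-t}\,\ket0\ket{\mathbf0}+\sqrt t\,\ket1\sum_{y<x\le y'}g_x\sigma_x^+\ket{\mathbf0}.
\end{equation}
Here the first ket is the right qubit at $y$, and the second consists of the left qubits in $(y,y']$. The amplitudes are $g_x=s^{x-y-1}\sqrt{1-s^2}$ for $x<y'$, and $g_{y'}=s^{y'-y-1}$. All other qubits are in the state $\ket0$.

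\begin{example}[Exponential tails are needed]
Take $s=1$, and $t=e^{-(y'-y)}$ at the marked site $y$. On an unmarked interval of length $d$ we have $E=\mathrm{id}$ and $\rho=\operatorname{diag}(1-t,t)$ with $t\le e^{-d}$. So $\theta(d)\le6e^{-d/2}$, and Theorem \ref{A} gives a gap. However $e(d)\ge1$ for all $d$, so the onset length is unbounded.

Almost surely, $\psi$ is not a gapped ground state of any finite-range interaction $\Phi$. Choose $y'-y$ larger than the range, and let $Z=\ket1\bra1$ on the right qubit at $y$. Once $y'$ is traced out, this qubit is in a diagonal state and is uncorrelated with the rest. Hence $\psi(Z[\Phi(X),Z])=0$ for every $X$, while $\Var(Z)=t(1-t)>0$. This contradicts \eqref{gap}.
\end{example}

\begin{example}[A second obstruction for parent Hamiltonians]\label{damp}
Take $s=t=1/2$, so that the tensors are i.i.d. On an unmarked interval of length $d$, the transfer operator is within $O(2^{-d})$ of the replacement $\bra0\cdot\ket01$. So the onset length is bounded, and Theorem \ref{A} gives a gap.

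Let $\chi\perp\Xi$ be obtained by replacing one factor \eqref{cluster} by $\ket1\ket{\mathbf0}$. Up to a scalar, $\chi$ arises from $\Xi$ by raising the right qubit at $y$. It also arises by lowering the left qubit at $y'$. A local term that annihilates $\Xi$, and whose support misses $y$ or $y'$, therefore annihilates $\chi$. Since $y'-y$ is unbounded, no positive finite-range interaction has $\psi$ as a gapped frustration-free ground state.
\end{example}

\begin{example}[A finite-range gap with degenerate Schmidt spectrum]
Modify Example \ref{damp} at unmarked sites by taking $X^{(0,0)}=\ket0\bra0$ and $X^{(0,1)}=s\ket1\bra1$, keeping $X^{(1,0)}$. Intervals containing a marked site are still injective, and unmarked intervals are not. So the injectivity length is unbounded. After a run of $d$ unmarked sites, $\bra1\rho\ket1\le4^{-d}$, so $\rho^{-1}$ is unbounded too. Nevertheless $\dd(E^{[x]})\ge3/4$ at every site, and $H_R$ is gapped for large $R$ by Theorem \ref{Cthm}(b).
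\end{example}

\appendix
\section{A gap implies uniform clustering}\label{app}

We need the clustering theorem of \cite{HK,NS} with constants that do not depend on the sizes of the supports. The usual proof gives this.

\begin{prop}\label{expcl}
If $\psi$ is a gapped ground state of a short-range interaction, then $\cc(d)$ decays exponentially.
\end{prop}

\begin{proof}
The dynamics $\alpha_t$ exists, and the local observables are a core for its generator \cite[Theorem 6.2.4]{BR}. So \eqref{gap} says that the GNS Hamiltonian annihilates $\Xi$ and is at least $\gamma$ on $\Xi^\perp$.

The Lieb--Robinson bound \cite{NOS} provides $C,v,\mu>0$ such that
\[
\|[\alpha_t(a),z]\|\le C(e^{v|t|}-1)\sum_{x\in X,\,y\in Y}e^{-\mu|x-y|}
\]
for local contractions $a,z$ with disjoint supports $X,Y$. If $X\subset I$ and $Y\cap I^{+d}=\emptyset$, the sum is $O(e^{-\mu d})$ uniformly in $I$.

It suffices to treat $\psi(a)=\psi(z)=0$. Then
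\[
f(t):=\psi([z,\alpha_t(a)])=\int e^{itE}\,dm_1(E)-\int e^{-itE}\,dm_2(E).
\]
The complex measures $m_1,m_2$ are supported in $[\gamma,\infty)$, have total variation at most $1$, and have total mass $\psi(az)$. For $s>0$,
\[
\frac1{2\pi i}\int\frac{f(t)}te^{-st^2}dt=\frac12\int\operatorname{erf}\Big(\frac E{2\sqrt s}\Big)\,d(m_1+m_2)(E).
\]
The right side differs from $\psi(az)$ by at most $e^{-\gamma^2/4s}$.

Put $t_0=\mu d/(2v)$ and $s=\gamma/(2t_0)$, so that this error is $e^{-\gamma t_0/2}$. On the left side, the range $|t|\le t_0$ contributes $O(e^{-\mu d/2})$ by the Lieb--Robinson bound. The range $|t|>t_0$ contributes $O(e^{-\gamma t_0/2})$, because $|f|\le2$.
\end{proof}

\end{document}
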